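\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Non-closure of quantum correlation sets via diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dykema, Paulsen and
Prakash that the sets of quantum, spatial quantum and synchronous quantum
correlations with 5 inputs and 2 outputs are not closed. An identity between
three diagonal matrices replaces the classification of scalar sums of
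projections. For the non-synchronous sets, the argument also works with 4 inputs.
\end{abstract}

\maketitle

\section{Introduction}

Two separated experimenters, Alice and Bob, share an entangled state, and each
chooses one of $n$ measurements with $k$ possible results. Their statistics form
a table of conditional probabilities $p(i,j|v,w)$, called a {\it correlation}.
Which tables occur depends on the model. Tensor products of finite dimensional
Hilbert spaces give the set $C_q(n,k)$, tensor products of arbitrary Hilbert
spaces give $C_{qs}(n,k)$, and the closure of $C_q(n,k)$ is denoted by
$C_{qa}(n,k)$. The problem of comparing such models goes back to Tsirelson
\cite{Ts}.

Slofstra \cite{Sl} proved that $C_q(n,k)$ and $C_{qs}(n,k)$ need not be closed.
Dykema, Paulsen and Prakash \cite[Theorem 4.2 and Corollary 4.4]{DPP} showed that
this happens for $(n,k)=(5,2)$, and that even the synchronous part $C_q^s(5,2)$
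is not closed. The shortest proof of their theorem known to us is that of Musat
and R{\o}rdam \cite{MR}, which dispenses with the graph correlation functions of
\cite{DPP}. Both proofs take their examples from a theorem of Kruglyak,
Rabanovich and Samo\u{\i}lenko \cite[Theorem 6]{KRS}, which determines the scalar
matrices that are sums of $n$ projections. Both also quote the tracial description
of synchronous correlations from \cite{PSSTW}, and the statement about $C_{qs}$
uses a further theorem from \cite{KPS}.

Other approaches give different statements. Coladangelo \cite{Co} and Beigi
\cite{Be} separate $C_{qs}$ from $C_{qa}$ using three outputs, and Chen and Zhao
\cite{CZ} obtain synchronous examples from a general encoding of finitely
presented $C^*$-algebras. Non-closure of $C_q(4,2)$ is proved in \cite{Be}, and
that of $C_q(3,2)$ in recent work on the $I_{3322}$ inequality \cite{Pa,Do,Co2}.
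By contrast, $C_q^s(3,2)$ is closed \cite{Ru}.

In this paper we prove the theorem of \cite{DPP} directly from the definitions.
The only fact needed beyond linear algebra and compactness of a cube is that a
nonzero positive compact operator has a finite dimensional eigenspace with
nonzero eigenvalue. The examples come from identities such as
\[
\tfrac15\diag(3,4,5,6,7)+\tfrac15\diag(4,3,7,6,5)+\diag(1,1,0,0,0)=\tfrac{12}{5}I.
\]
The first matrix is an arithmetic progression centered at $1$, and the second is
the same progression cut into two pieces, each written backwards. Each of these
matrices is a sum of two projections, because its entries are symmetric about
$1$. The third matrix is a projection. Varying the length and the position of
the cut gives every rational scalar in $[2,3]$.

The plan of letting rational scalars approach an irrational one is that of
\cite{DPP}. The variance computation in Section~\ref{sec:variance} is a form of
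\cite[Proposition 2.3]{MR}; see also \cite{MPS,GJL}. Lemma~\ref{lem:eigen}
isolates the idea behind \cite[Theorem 3.10]{KPS}. Building sums of projections
from $2\times2$ blocks is a standard technique \cite{RS,KRS}. The construction
closest to ours appears in Gao, Ji and Liu \cite{GJL}, who add a progression to
its reverse and obtain the scalars $2-2/m$ with four projections. What we add is
the cut, which gives the needed case of \cite[Theorem 6]{KRS} in a few lines.

The proof ends with Corollary~\ref{cor:main}. In Section~\ref{sec:more}, which is
not needed for it, we recover the explicit correlations of \cite{DPP} and show
that $C_{qs}(4,2)\ne C_{qa}(4,2)$. We have not seen this last result elsewhere;
its analogue for three outputs is in \cite{Be}.

\section{Preliminaries}

All projections are self-adjoint.

\begin{defn}
Let $P_1,\ldots,P_n$ and $Q_1,\ldots,Q_n$ be projections on Hilbert spaces
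$\cl H_A$ and $\cl H_B$, respectively, and let $h\in\cl H_A\otimes\cl H_B$ be a
unit vector. Put $P_{v,0}=P_v$ and $P_{v,1}=I-P_v$, and define $Q_{w,j}$ in the
same way. The set of all points of $[0,1]^{4n^2}$ of the form
\[
p(i,j|v,w)=\langle(P_{v,i}\otimes Q_{w,j})h,h\rangle
\]
is $C_{qs}(n,2)$. Those obtained with $\cl H_A$ and $\cl H_B$ finite dimensional
form $C_q(n,2)$, whose closure is $C_{qa}(n,2)$. We call $p$ {\it synchronous} if
$p(0,1|v,v)=p(1,0|v,v)=0$ for all $v$, and a superscript $s$ denotes the subset
of synchronous correlations.
\end{defn}

\begin{remark}
Fix orthonormal bases and read the coefficients of $h$ as the matrix of a
Hilbert--Schmidt operator $T:\cl H_B\to\cl H_A$. This identification is unitary
for the inner product $\langle S,T\rangle=\Tr(T^*S)$, and it sends
$(P\otimes Q)h$ to $PTQ^{\mathsf t}$. Transposes of projections are projections,
so we may rename $Q_w^{\mathsf t}$ as $Q_w$. The definition then reads
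\begin{equation}\label{eq:real}
p(i,j|v,w)=\|P_{v,i}TQ_{w,j}\|_2^2=\langle P_{v,i}T,TQ_{w,j}\rangle,
\qquad \|T\|_2=1,
\end{equation}
and we call $(P_v,Q_w,T)$ a {\it realization} of $p$. Since $P_vT-TQ_v$ is the
difference of the orthogonal vectors $P_{v,0}TQ_{v,1}$ and $P_{v,1}TQ_{v,0}$, for
each $v$ we have
\begin{equation}\label{eq:sync}
p(0,1|v,v)=p(1,0|v,v)=0\quad\Longleftrightarrow\quad P_vT=TQ_v.
\end{equation}
\end{remark}

\begin{lemma}\label{lem:eigen}
Let $T:\cl H_B\to\cl H_A$ be a nonzero Hilbert--Schmidt operator. The range of
$T$ contains a nonzero finite dimensional subspace $\cl L$ that is invariant under
every bounded self-adjoint $R$ satisfying $RT=TQ$ for some projection $Q$.
\end{lemma}

\begin{proof}
Let $\cl L$ be the eigenspace of the positive compact operator $TT^*$ for a
nonzero eigenvalue. It is finite dimensional and lies in the range of $T$. The
operator $RTT^*=TQT^*$ is self-adjoint, so $R$ commutes with $TT^*$ and preserves
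$\cl L$.
\end{proof}

\section{Basic Properties of the Variance Function}\label{sec:variance}

For $\alpha\in\bb R$, we define an affine function of correlations with five
inputs by
\[
F_\alpha(p)=\sum_{v,w=1}^5p(0,0|v,w)-2\alpha\sum_{v=1}^5p(0,0|v,v)+\alpha^2.
\]

\begin{prop}\label{prop:variance}
If $(P_v,Q_w,T)$ realizes $p\in C_{qs}^s(5,2)$, then
\begin{equation}\label{eq:variance}
F_\alpha(p)=\|(P_1+\cdots+P_5-\alpha I)T\|_2^2.
\end{equation}
If moreover $F_\alpha(p)=0$, then $\alpha$ is rational.
\end{prop}

\begin{proof}
By \eqref{eq:sync}, $P_wT=TQ_w$ for all $w$. Hence \eqref{eq:real} gives
\[
\langle P_vT,P_wT\rangle=p(0,0|v,w),\qquad
\langle P_vT,T\rangle=\langle P_vT,P_vT\rangle=p(0,0|v,v),
\]
and \eqref{eq:variance} follows on expanding the square.

If $F_\alpha(p)=0$, then $P_1+\cdots+P_5=\alpha I$ on the range of $T$, and so on
the subspace $\cl L$ of Lemma~\ref{lem:eigen}. Each $P_v$ restricts to a
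projection on $\cl L$. Taking traces there, we get
$\alpha\dim\cl L=\sum_v\rank(P_v|_{\cl L})$, which is an integer.
\end{proof}

\section{Sums of Five Projections}

We now construct the examples and deduce the main theorem.

\begin{prop}\label{prop:five}
For integers $d\ge1$ and $0\le m\le d$, there are five projections on $\bb C^d$
whose sum is $(2+\frac md)I$.
\end{prop}

\begin{proof}
For $0\le a\le2$, the two matrices
\[
\frac12\begin{pmatrix}a&\pm\sqrt{a(2-a)}\\ \pm\sqrt{a(2-a)}&2-a\end{pmatrix}
\]
are projections with sum $\diag(a,2-a)$. Consider the numbers
\[
a_k=\frac{d+2k-1}{2d}\in[0,2]\quad(1\le k\le d),
\qquad\text{for which}\qquad a_k+a_l=1+\frac{k+l-1}{d}.
\]
They fall into pairs $a_k,a_{d+1-k}$ with sum $2$, except for a middle term
$1=1+0$ when $d$ is odd. Taking direct sums, we see that a diagonal matrix with
these entries, in any order, is a sum of two projections. So we can choose
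projections with
\begin{align*}
P_1+P_2&=\diag(a_1,\ldots,a_m,\ a_{m+1},\ldots,a_d),\\
P_3+P_4&=\diag(a_m,\ldots,a_1,\ a_d,\ldots,a_{m+1}).
\end{align*}
In each of the first $m$ positions the two indices add up to $m+1$, so the
entries add up to $1+\frac md$. In each remaining position the indices add up to
$d+m+1$, so the entries add up to $2+\frac md$. Let $P_5$ be the projection onto
the first $m$ coordinates.
\end{proof}

\begin{thm}\label{thm:main}
The closure of $C_q^s(5,2)$ contains a correlation that is not in $C_{qs}(5,2)$.
In particular, $C_q^s(5,2)$ is not closed.
\end{thm}

\begin{proof}
Fix an irrational $\alpha\in(2,3)$ and rationals $\beta_r\in(2,3)$ converging to
$\alpha$. For each $r$, Proposition~\ref{prop:five} gives projections
$P_1,\ldots,P_5$ on some $\bb C^d$ with sum $\beta_rI$. Together with $Q_v=P_v$
and $T=d^{-1/2}I$, they realize a correlation $p_r\in C_q^s(5,2)$, and
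$F_\alpha(p_r)=(\beta_r-\alpha)^2$ by \eqref{eq:variance}. A subsequence of
$(p_r)$ converges to a point $p\in[0,1]^{100}$. This point is synchronous and
satisfies $F_\alpha(p)=0$, so $p\notin C_{qs}(5,2)$ by
Proposition~\ref{prop:variance}.
\end{proof}

\begin{cor}\label{cor:main}
None of the sets $C_{qs}^s(5,2)$, $C_q(5,2)$ and $C_{qs}(5,2)$ is closed, and
$C_{qs}(5,2)\ne C_{qa}(5,2)$.
\end{cor}

\begin{proof}
Each of the three sets contains $C_q^s(5,2)$ and omits the correlation of
Theorem~\ref{thm:main}, which belongs to $C_{qa}(5,2)$.
\end{proof}

\section{Explicit Correlations and Fewer Inputs}\label{sec:more}

The correlations written down in \cite[Remark 4.3]{DPP} are indexed by the
interval $J=\big[\frac{5-\sqrt5}{2},\frac{5+\sqrt5}{2}\big]$, up to a factor of
$5$. To reach all of $J$ from $[2,3]$ we use the two reflections of \cite{KRS},
and we include the argument.

\begin{prop}\label{prop:interval}
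For every rational $\beta\in J$, there are five projections on a nonzero finite
dimensional Hilbert space whose sum is $\beta I$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of scalars $\beta$ for which such projections exist.
Replacing $P_v$ by $I-P_v$ shows that $\Sigma=5-\Sigma$. Now suppose that
$\sum_vP_v=\beta I$ on $\cl H$, with $\beta>1$. Let $\cl K=\bigoplus_vP_v\cl H$,
with coordinate projections $E_v$. The map $Vx=\beta^{-1/2}(P_vx)_v$ is an
isometry from $\cl H$ into $\cl K$, and the projection $N=I-VV^*$ is nonzero
because $\dim\cl K=\beta\dim\cl H$. Since $E_vNE_v=(1-\beta^{-1})E_v$, the
operators $\frac{\beta}{\beta-1}NE_vN$ are projections on $N\cl K$ with sum
$\frac{\beta}{\beta-1}I$. Thus $\Sigma$ also contains
\[
\varphi(\beta)=5-\frac{\beta}{\beta-1}=4-\frac1{\beta-1}.
\]
For $b\ge3$, the increasing function $\varphi$ maps $\bb Q\cap[2,b]$ onto
$\bb Q\cap[3,\varphi(b)]$. By Proposition~\ref{prop:five} and induction, $\Sigma$
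contains $\bb Q\cap[2,\varphi^r(3)]$ for all $r$. The iterates $\varphi^r(3)$
increase to the fixed point $\frac{5+\sqrt5}2$, and the symmetry
$\Sigma=5-\Sigma$ gives the rest of $\bb Q\cap J$.
\end{proof}

\begin{remark}
For $5t\in J$, put $s_{vv}=t$ and $s_{vw}=\frac14t(5t-1)$ for $v\ne w$, and let
\begin{gather*}
p_t(0,0|v,w)=s_{vw},\qquad p_t(0,1|v,w)=p_t(1,0|v,w)=t-s_{vw},\\
p_t(1,1|v,w)=1-2t+s_{vw}.
\end{gather*}
These are the correlations of \cite{DPP}. If $t$ is rational, take projections
with sum $5tI$ and symmetrize as in \cite{MR}, replacing $P_v$ by
$\bigoplus_{\pi\in S_5}P_{\pi(v)}$. The normalized traces of $\sum_vP_v$ and of
its square then show that $P_vP_w$ has normalized trace $s_{vw}$. Taking $Q_v=P_v$
and $T$ scalar, we get $p_t\in C_q^s(5,2)$. If $t$ is irrational, then
$p_t\in C_{qa}(5,2)$ by continuity, while $p_t\notin C_{qs}(5,2)$ because
$F_{5t}(p_t)=0$.
\end{remark}

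Finally, if we give up synchronicity at one input, then Alice need not measure
$P_5$ and Bob need not measure $P_4$.

\begin{thm}\label{thm:four}
There is a correlation in $C_{qa}(4,2)$ that is not in $C_{qs}(4,2)$. Hence neither
$C_q(4,2)$ nor $C_{qs}(4,2)$ is closed.
\end{thm}

\begin{proof}
Fix an irrational $\alpha\in(2,3)$. Let $D$ be the closed set of tuples with
$p(0,1|v,v)=p(1,0|v,v)=0$ for $v=1,2,3$. Write $c_{vw}=p(0,0|v,w)$ and
$c=2c_{44}+p(0,1|4,4)+p(1,0|4,4)$, and define
\[
G_\alpha(p)=2\sum_{v,w=1}^4c_{vw}-\sum_{v,w=1}^3c_{vw}
-2\alpha\sum_{v=1}^3c_{vv}+(1-2\alpha)c+\alpha^2.
\]
Suppose that $(P_v,Q_w,T)$ realizes $p\in C_{qs}(4,2)\cap D$. Then
$c=\|P_4T\|_2^2+\|TQ_4\|_2^2$, and by \eqref{eq:sync} the operator
$U=(P_1+P_2+P_3)T$ is also equal to $T(Q_1+Q_2+Q_3)$. Expanding the square, with
the second form of $U$ used in $\langle P_4T,U\rangle$ and the first in
$\langle U,TQ_4\rangle$, we obtain
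\[
G_\alpha(p)=\|U+P_4T+TQ_4-\alpha T\|_2^2.
\]

If this vanishes, then $R=\alpha I-(P_1+\cdots+P_4)$ satisfies $RT=TQ_4$. The
subspace $\cl L$ of Lemma~\ref{lem:eigen} is invariant under $P_1,P_2,P_3$ and
$R$, and therefore under $P_4$. Also $R^2T=TQ_4^2=RT$, so $R$ restricts to a
projection on $\cl L$. Thus $\alpha I_{\cl L}$ is a sum of five projections, and
taking traces contradicts the irrationality of $\alpha$. So $G_\alpha$ has no zero
on $C_{qs}(4,2)\cap D$.

On the other hand, for rational $\beta\in(2,3)$, take projections
$P_1,\ldots,P_5$ on $\bb C^d$ with sum $\beta I$. Let Alice use $P_1,P_2,P_3,P_4$
and Bob use $P_1,P_2,P_3,P_5$, with $T=d^{-1/2}I$. This realizes a point of
$C_q(4,2)\cap D$ at which $G_\alpha=(\beta-\alpha)^2$. Any limit point of these
correlations as $\beta\to\alpha$ is a zero of $G_\alpha$ in $C_{qa}(4,2)\cap D$,
and so lies outside $C_{qs}(4,2)$.
\end{proof}

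\begin{thebibliography}{99}

\bibitem{Be} S.~Beigi, \emph{Separation of quantum, spatial quantum, and
approximate quantum correlations}, Quantum \textbf{5} (2021), 389.

\bibitem{CZ} R.~Chen and Y.~Zhao, \emph{A non-robust quantum correlation
self-test}, arXiv:2609.25117.

\bibitem{Co} A.~Coladangelo, \emph{A two-player dimension witness based on
embezzlement, and an elementary proof of the non-closure of the set of quantum
correlations}, Quantum \textbf{4} (2020), 282.

\bibitem{Co2} A.~Coladangelo, \emph{The $I_{3322}$ Bell inequality requires
infinite dimensions}, arXiv:2609.06038.

\bibitem{Do} S.~Douglas, \emph{The $I_{3322}$ quantum value is attained spatially
but not in finite dimension}, arXiv:2609.05555.

\bibitem{DPP} K.~Dykema, V.~I.~Paulsen and J.~Prakash, \emph{Non-closure of the
set of quantum correlations via graphs}, Comm. Math. Phys. \textbf{365} (2019),
1125--1142; arXiv:1709.05032.

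\bibitem{GJL} M.~Gao, Z.~Ji and C.~Liu, \emph{Quantum behaviors are not
semialgebraic}, arXiv:2609.18865.

\bibitem{KPS} S.-J.~Kim, V.~I.~Paulsen and C.~Schafhauser, \emph{A synchronous
game for binary constraint systems}, J. Math. Phys. \textbf{59} (2018), 032201.

\bibitem{KRS} S.~A.~Kruglyak, V.~I.~Rabanovich and Yu.~S.~Samo\u{\i}lenko,
\emph{On sums of projections}, Funct. Anal. Appl. \textbf{36} (2002), 182--195.

\bibitem{MPS} L.~Man\v{c}inska, J.~Prakash and C.~Schafhauser,
\emph{Constant-sized robust self-tests for states and measurements of unbounded
dimension}, arXiv:2103.01729.

\bibitem{MR} M.~Musat and M.~R{\o}rdam, \emph{Non-closure of quantum correlation
matrices and factorizable channels that require infinite dimensional ancilla},
with an appendix by N.~Ozawa, Comm. Math. Phys. \textbf{375} (2020), 1761--1776.

\bibitem{PSSTW} V.~I.~Paulsen, S.~Severini, D.~Stahlke, I.~G.~Todorov and
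A.~Winter, \emph{Estimating quantum chromatic numbers}, J. Funct. Anal.
\textbf{270} (2016), 2188--2222.

\bibitem{Pa} J.~Pauwels, \emph{The quantum supremum of the $I_{3322}$ Bell
inequality is not attained in finite dimension}, arXiv:2608.29734.

\bibitem{RS} V.~I.~Rabanovich and Yu.~S.~Samo\u{\i}lenko, \emph{When a sum of
idempotents or projections is a multiple of the identity}, Funct. Anal. Appl.
\textbf{34} (2000), 311--313.

\bibitem{Ru} T.~B.~Russell, \emph{Geometry of the set of synchronous quantum
correlations}, J. Math. Phys. \textbf{61} (2020), 052201.

\bibitem{Sl} W.~Slofstra, \emph{The set of quantum correlations is not closed},
Forum Math. Pi \textbf{7} (2019), e1.

\bibitem{Ts} B.~S.~Tsirelson, \emph{Some results and problems on quantum
Bell-type inequalities}, Hadronic J. Suppl. \textbf{8} (1993), 329--345.

\end{thebibliography}

\end{document}
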